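\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{When does simultaneous Gaussian quadrature \\ for an Angelesco system converge?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lubinsky and Van Assche proved that simultaneous Gaussian quadrature converges for all continuous functions when the measures live on two disjoint intervals of equal length. We give a necessary and sufficient condition for any number of disjoint intervals carrying Szeg\H{o} measures, along any ray of multi-indices: the rules converge for all continuous functions exactly when the Gonchar--Rakhmanov divergence domains are empty. For two intervals this becomes a sharp algebraic lower bound for the length of the shorter interval. We also treat two touching intervals, a case that was left open. Away from the threshold the measures only need to be regular, whereas at the threshold a density that is positive almost everywhere is not enough.
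\end{abstract}

\section{Introduction}

\subsection{Simultaneous Gaussian quadrature}

Let $\mu_1,\ldots,\mu_r$ $(r\ge2)$ be finite positive measures with infinite compact supports on the real line. Simultaneous Gaussian quadrature, which goes back to Angelesco \cite{Ang} and Borges \cite{Borges}, approximates all the integrals $\int f\,d\mu_j$ from one set of values of $f$. For a multi-index $\vec n=(n_1,\ldots,n_r)$ the nodes are the zeros of the type II multiple orthogonal polynomial $P$. This is the monic polynomial of degree $|\vec n|=n_1+\cdots+n_r$ with
\[ \int P(t)t^k\,d\mu_j(t)=0,\qquad 0\le k<n_j,\quad 1\le j\le r. \]
The $j$th rule is
\begin{equation}\label{rule}
 \int f\,d\mu_j\approx\sum_{P(x)=0}\lambda^{(j)}(x)f(x),\qquad
 \lambda^{(j)}(x)=\int\frac{P(t)}{(t-x)P'(x)}\,d\mu_j(t),
\end{equation}
and it is exact for polynomials of degree less than $|\vec n|+n_j$.

\subsection{Angelesco systems}

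We assume that $\supp\mu_j\subset\Delta_j=[a_j,b_j]$, where $b_j\le a_{j+1}$. Then $P=p_1\cdots p_r$, where $p_j$ is monic and has a set $Z_j\subset(a_j,b_j)$ of $n_j$ simple zeros \cite[Ch.~4]{NS}. Put
\[ w_j=|P/p_j|,\qquad d\sigma_j=w_j\,d\mu_j,\qquad h_j=\int p_j^2\,d\sigma_j . \]
Then $p_j$ is the monic orthogonal polynomial of degree $n_j$ for $\sigma_j$. The weights $\lambda^{(j)}$ are positive on $Z_j$ and alternate in sign on every other $Z_i$. We measure the alternating weights by
\[ A^{(j)}=\sum_{i\ne j}\sum_{x\in Z_i}|\lambda^{(j)}(x)| . \]

Throughout, $\vec n$ depends on a parameter $n\to\infty$, and $n_j/n\to c_j>0$. We say that the $j$th rule \emph{converges} if the sum in \eqref{rule} tends to the integral for every continuous $f$ on $\Delta=\bigcup\Delta_i$. Otherwise it \emph{diverges}. The symbols $C$, $O(1)$, $\lesssim$ and $\asymp$ refer to constants independent of $n$.

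We use two classes of measures with $\supp\mu_j=\Delta_j$. The measure $\mu_j$ is \emph{regular} if $\max_{\Delta_j}|T|\le e^{o(n)}\|T\|_{L^2(\mu_j)}$ uniformly over polynomials $T$ of degree at most $n$. This holds when $\mu_j'>0$ almost everywhere on $\Delta_j$ \cite[Ch.~3--4]{StT}. It is a \emph{Szeg\H{o} measure} if $\log\mu_j'$ is integrable for the arcsine measure of $\Delta_j$.

\subsection{Known results}

Lubinsky and Van Assche \cite{LVA} studied $r=2$ and $\vec n=(n,n)$, with $\mu_j'>0$ almost everywhere. They found the $n$th root behavior of the alternating weights and proved convergence for functions analytic in a sufficiently large region. Their convergence theorem for continuous functions is the following.

\begin{theorem}[{\cite[Thm.~3.3]{LVA}}]\label{LVAthm}
In this setting, if $\Delta_1$ and $\Delta_2$ are disjoint and have equal length, then both rules converge.
\end{theorem}

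They remark that their method gives no control of the weights near a common endpoint of touching intervals, and they propose the extension to more intervals as a problem. We know of no later improvement of Theorem \ref{LVAthm}. Other systems are treated in \cite{FIL,VAV}, and the computation of the rules in \cite{VA}.

For $f(t)=1/(z-t)$ the quadrature sums are Hermite--Pad\'e approximants. Gonchar and Rakhmanov \cite{GR} showed that these diverge when $z$ lies in certain, possibly empty, \emph{divergence domains}. This is the known obstruction to convergence. It can be present even when the zeros fill up all the intervals, see \cite{AKV} and \cite[\S1]{Yat}. Strong asymptotics for Szeg\H{o} measures on disjoint intervals are in \cite{Apt,ADY}. For touching intervals they are available for Jacobi weights and analytic modifications of them \cite{Kal,DK}.

\subsection{New results}

We show that the divergence domains are essentially the only obstruction. In Section \ref{sec:pot} we attach to the intervals and to $(c_1,\ldots,c_r)$ real numbers $M_1,\ldots,M_r$, such that the $j$th divergence domain is empty exactly when $M_j\le0$.
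\begin{itemize}
\item For regular measures on disjoint intervals, $(A^{(j)})^{1/n}\to e^{M_j}$. The $j$th rule converges if $M_j<0$ and diverges if $M_j>0$ (Theorem \ref{thm:growth}).
\item For Szeg\H{o} measures on disjoint intervals and $\vec n=(nc_1,\ldots,nc_r)$, all $r$ rules converge \emph{if and only if} $\max_jM_j\le0$ (Theorem \ref{thm:main}).
\item For two disjoint intervals and $\vec n=(n,n)$, this condition says that the shorter interval has at least a length $L^*$ given by an explicit cubic equation. The number $L^*$ is strictly smaller than the length of the other interval (Theorem \ref{thm:two}).
\item For two touching intervals and Szeg\H{o} measures with power-like behavior at the common endpoint, both diagonal rules converge if and only if the lengths are equal (Theorem \ref{thm:touch}). For mirror-symmetric measures no regularity at all is needed (Theorem \ref{thm:sym}).
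\item In the threshold cases for two intervals, $\mu_j'>0$ almost everywhere does not imply convergence (Proposition \ref{prop:sharp}).
\end{itemize}
The divergence for $M_j>0$ is in substance the result of \cite{GR}, and Theorem \ref{thm:growth} extends the $n$th root analysis of \cite{LVA}. The cases $M_j=0$, which include the touching intervals, cannot be decided by $n$th root asymptotics and need other tools.

\section{Quadrature weights and potential theory}

\subsection{Inequalities for the weights}

The numbers $\lambda^{(j)}(x)w_j(x)$, $x\in Z_j$, are the Christoffel numbers of $\sigma_j$ \cite[\S1.4]{LVA}. Thus
\begin{equation}\label{pos}
 \lambda^{(j)}(x)\,w_j(x)\,p_j'(x)^2=\int\Big(\frac{p_j(t)}{t-x}\Big)^2d\sigma_j(t),\qquad x\in Z_j .
\end{equation}
The first lemma adapts the Poss\'e--Chebyshev--Markov--Stieltjes argument of \cite[\S2.1]{LVA} to an interval with nodes on both sides.

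\begin{lemma}\label{lem:pos}
If $f(t)=\int e^{st}\,d\eta(s)$ on an open interval containing $\Delta_j$, with $\eta$ a positive measure, then $\sum_{x\in Z_j}\lambda^{(j)}(x)f(x)\le\int f\,d\mu_j$.
\end{lemma}

\begin{proof}
Functions of this form are closed under multiplication, and they include $1/|t-y|$ for real $y\notin\Delta_j$. So $f/w_j$ has this form, and its derivatives of even order are nonnegative. Hence the Gaussian quadrature for $\sigma_j$ has a nonnegative remainder on $f/w_j$.
\end{proof}

With $f=1$ we see that the norm of the $j$th rule on $C(\Delta)$ lies between $A^{(j)}$ and $A^{(j)}+\mu_j(\Delta_j)$. The theorems of Weierstrass and Banach--Steinhaus then give P\'olya's criterion in the form
\begin{equation}\label{polya}
 \text{the $j$th rule converges}\iff A^{(j)}=O(1).
\end{equation}

The alternating weights solve a minimum problem. For real $x\notin\Delta_j$ let
\begin{equation}\label{Edef}
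 E_j(x)=\min_{\deg Q\le n_j}\frac1{Q(x)^2}\int\frac{Q(t)^2}{|t-x|}\,d\sigma_j(t),
\end{equation}
where $Q$ is real and $Q(x)\ne0$. That $p_j$ attains this minimum is a classical fact about Pad\'e approximation \cite[Ch.~6]{StT}.

\begin{lemma}\label{lem:alt}
The minimum in \eqref{Edef} is attained for $Q=p_j$. For $x\in Z_i$, $i\ne j$,
\begin{equation}\label{alt}
 |\lambda^{(j)}(x)|=\frac{E_j(x)}{|(P/p_j)'(x)|}
 =\frac1{|P'(x)p_j(x)|}\int\frac{p_j(t)^2}{|t-x|}\,d\sigma_j(t).
\end{equation}
If $\Delta_i$ and $\Delta_j$ are disjoint, then
\begin{equation}\label{CS}
 \sum_{x\in Z_i}|\lambda^{(j)}(x)|\lesssim\frac{h_j}{\sqrt{h_i}}\,\max_{x\in Z_i}\frac1{|p_j(x)|\sqrt{w_i(x)}} .
\end{equation}
\end{lemma}

\begin{proof}
Write $Q(t)/Q(x)=p_j(t)/p_j(x)+(t-x)S(t)$ with $\deg S<n_j$. The cross term in \eqref{Edef} vanishes by orthogonality, which proves the first claim. Applying the $j$th rule to $P(t)p_j(t)/(t-x)$ gives \eqref{alt}.

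Put $\gamma_x=\lambda^{(i)}(x)w_i(x)$ for $x\in Z_i$. A polynomial $Q$ of degree less than $n_i$ has $\int Q^2d\sigma_i=\sum\gamma_xQ(x)^2$, and its coefficient of $t^{n_i-1}$ is $\sum Q(x)/p_i'(x)$. Hence the minimum of $\int Q^2d\sigma_i$ over monic $Q$ of degree $n_i-1$ equals $\big(\sum\gamma_x^{-1}p_i'(x)^{-2}\big)^{-1}$. This minimum is at least $h_i/(b_i-a_i)^2$, because $(t-a_i)Q$ competes with $p_i$. By \eqref{alt},
\[ |\lambda^{(j)}(x)|\lesssim h_j\cdot\frac1{\sqrt{\gamma_x}\,|p_i'(x)|}\cdot\frac{\sqrt{\lambda^{(i)}(x)}}{|p_j(x)|\sqrt{w_i(x)}} . \]
The Cauchy--Schwarz inequality and Lemma \ref{lem:pos} now give \eqref{CS}.
\end{proof}

\subsection{Potential theory}\label{sec:pot}

Write $U^\tau(z)=-\int\log|z-t|\,d\tau(t)$ and $I(\tau)=\int U^\tau d\tau$. We recall the vector equilibrium problem, see \cite{GR} and \cite[Ch.~5]{NS}. Among positive measures $\nu_j$ of mass $c_j$ on $\Delta_j$ there is a unique minimizer of $\sum I(\nu_j)+I(\sum\nu_j)$. Its potentials $U_j=U^{\nu_j}$ are continuous, and its supports $S_j=\supp\nu_j$ are intervals. It is characterized by the existence of constants $\ell_j$ such that
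\begin{equation}\label{var}
 F_j:=U_j+\sum_{i=1}^rU_i-\ell_j\quad\text{is $=0$ on $S_j$ and $\ge0$ on $\Delta_j$.}
\end{equation}
The divergence domains of \cite{GR} are the sets $\{F_j>0\}$. Define
\[ M_j=\max\{F_j(x):x\in S_i,\ i\ne j\}. \]

\begin{lemma}\label{lem:F}
We have $F_j>0$ on $\Delta_j\setminus S_j$. The set $\{F_j>0\}$ is empty if and only if $M_j\le0$. In that case $F_j<0$ on $\mathbb C\setminus\bigcup S_i$, and $S_j=\Delta_j$.
\end{lemma}

\begin{proof}
On each component of $\Delta_j\setminus S_j$ the function $F_j$ is strictly convex and nonnegative, and it vanishes at the adjacent endpoint of $S_j$. So it is positive there. The other claims follow from the maximum principle, since $F_j$ is harmonic off $\bigcup S_i$ and tends to $-\infty$ at infinity.
\end{proof}

The next result is that of \cite{GR}. We include a proof that covers regular measures and touching intervals. It uses the principle of descent, the lower envelope theorem and the principle of domination \cite[Thms.~I.6.8, I.6.9, II.3.2]{ST}.

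\begin{proposition}\label{prop:weak}
Suppose all $\mu_j$ are regular. Then the zero counting measure of $p_j$, divided by $n$, converges weakly to $\nu_j$, and $h_j^{1/n}\to e^{-\ell_j}$. The zeros of $p_j$ accumulate only on $S_j$.
\end{proposition}

\begin{proof}
Let $\|\cdot\|$ be the maximum norm on $\Delta_j$. If $T\ge0$ on $\Delta_j$ is a polynomial of degree $O(n)$, then $\|T\|^2\le e^{o(n)}\|T\|\int T\,d\mu_j$. Hence $\int T\,d\mu_j=e^{o(n)}\|T\|$.

Pass to a subsequence along which the normalized counting measures of the $p_i$ have limits $\tau_i$, and put $V=\sum_{i\ne j}U^{\tau_i}$. Let $Q$ be monic polynomials of degree $n_j$, with zeros on $\Delta_j$ and with normalized counting measures tending to $\tau$. A potential that is at least $\ell$ quasi-everywhere on an interval is at least $\ell$ everywhere on it. So descent and the lower envelope theorem give
\[ \frac1n\log\int Q^2w_j\,d\mu_j\to-\min_{\Delta_j}(2U^\tau+V). \]
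Take for $\tau$ the equilibrium measure of mass $c_j$ on $\Delta_j$ in the external field $V/2$. The minimality of $p_j$ gives $\min(2U^{\tau_j}+V)\ge\min(2U^\tau+V)$, and so $U^{\tau_j}\ge U^\tau$ on $\supp\tau$. By domination this inequality holds everywhere. The difference is harmonic off $\Delta_j$ and vanishes at infinity, so $\tau_j=\tau$. Thus $(\tau_1,\ldots,\tau_r)$ satisfies \eqref{var}, and the first two claims follow.

Let $\beta=\max S_j$, and suppose that along a subsequence $p_j$ has a zero $x\ge\beta+2\varepsilon$. For $T=p_j^2w_j/(t-x)^2$, orthogonality gives $\int(x-t)T\,d\mu_j=0$. Hence
\[ h_j\lesssim\int T\,d\mu_j\lesssim\max_{[\beta+\varepsilon,b_j]}T. \]
Descent and Lemma \ref{lem:F} then give $\limsup h_j^{1/n}<e^{-\ell_j}$, a contradiction. The left side of $S_j$ is treated in the same way.
\end{proof}

\subsection{Estimates for Szeg\H{o} measures}

We need two standard tools: Szeg\H{o}'s use of Jensen's inequality, and the discretization of a potential as in \cite{Tot}.

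Let $\tau$ be a positive measure of integer mass $N$ on an interval $J$, with continuous potential. Let $\omega_z$ be the harmonic measure of $\overline{\mathbb C}\setminus J$ at $z$. If $\deg Q\le N$, then $\log|Q|+U^\tau$ is subharmonic in $\overline{\mathbb C}\setminus J$, so its value at $z$ is at most its $\omega_z$-mean. For any measure $\mu$ on $J$, Jensen's inequality therefore gives
\begin{equation}\label{jensen}
 \big(|Q|^2e^{2U^\tau}\big)(z)\,\exp\Big(\int\log\frac{\mu'}{\omega_z'}\,d\omega_z\Big)\le\int|Q|^2e^{2U^\tau}d\mu .
\end{equation}

\begin{lemma}\label{lem:disc}
Let $\tau$ be a measure of integer mass $N$ on $[-1,1]$, given by $Ng(\theta)\,d\theta$ in the variable $x=\cos\theta$, where $1/K\le g\le K$ and $|g'|\le K$. Then there is a monic polynomial $T$ of degree $N$ with $|T|\le C_Ke^{-U^\tau}$ on $[-1,1]$.
\end{lemma}

\begin{proof}
Extend $g$ to an even $2\pi$-periodic function, and let $\psi$ be the inverse of $\theta\mapsto\pi\int_0^\theta g$. Then $\tau$ is the image of $(N/\pi)\,ds$ on $[0,\pi]$ under $\cos\psi$. Put $s_k=(2k-1)\pi/(2N)$ and $T(x)=\prod_{k=1}^N(x-\cos\psi(s_k))$.

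The derivative $\psi'$ is Lipschitz and bounded away from $0$ and $\infty$. Therefore
\[ D(u,s)=\log\left|\frac{\sin\frac12(\psi(u)-\psi(s))}{\sin\frac12(u-s)}\right| \]
is Lipschitz in $s$, with a constant depending only on $K$. For $x=\cos\psi(u)$ we have
\[ \log|x-\cos\psi(s)|=\log|\cos u-\cos s|+D(u,s)+D(u,-s). \]
Sum this over the points $s_k$ and subtract the integral against $(N/\pi)\,ds$. On the left we get $\log|T(x)|+U^\tau(x)$. The first term on the right contributes $\log|2\cos Nu|\le\log2$. The other two contribute at most their total variation.
\end{proof}

The bounds for $p_j$ in the next proposition also follow from the strong asymptotics in \cite{Apt} (for $r=2$ on the diagonal) and \cite{ADY}. Two-sided bounds are all we need, and they have a short direct proof.

\begin{proposition}\label{prop:strong}
Let the $\mu_j$ be Szeg\H{o} measures on disjoint intervals, let $n_j=nc_j$ with positive integers $c_j$, and suppose that all $M_j\le0$. Then $h_j\asymp e^{-n\ell_j}$, and $|p_j|\asymp e^{-nU_j}$ on $\Delta_i$ for $i\ne j$.
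\end{proposition}

\begin{proof}
By Lemma \ref{lem:F}, $S_j=\Delta_j$. Parametrize $\Delta_j$ by the angle $\theta\in[0,\pi]$ and pull $F_j$ back by the Joukowski map. This gives a negative harmonic function in a thin annulus outside the unit circle, which vanishes on the circle. By reflection and Hopf's lemma its normal derivative is analytic and nowhere zero. That derivative is $-2\pi\,d\nu_j/d\theta$, so $d\nu_j/d\theta$ is smooth and strictly positive on $[0,\pi]$.

Fix disjoint closed elliptic discs $\Omega_j$ with foci $a_j,b_j$. If $\varphi$ is harmonic near $\Omega_j$, then its cosine coefficients on $\Delta_j$ are $O(q^k\max_{\Omega_j}|\varphi|)$ for a fixed $q<1$. Put
\[ u_j=\log|p_j|+nU_j,\qquad V_j=\sum_{i\ne j}u_i=\sum_{k\ge0}v_{j,k}\cos k\theta\quad\text{on }\Delta_j, \]
and define a signed measure of mass zero on $\Delta_j$ by
\[ d\kappa_j=\frac1{2\pi}\sum_{k\ge1}k\,v_{j,k}\cos k\theta\,d\theta. \]
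The cosine expansion of the logarithmic kernel gives $2U^{\kappa_j}=V_j-v_{j,0}$ on $\Delta_j$, and $I(\kappa_j)=\frac18\sum k\,v_{j,k}^2$. By Cauchy--Schwarz,
\begin{equation}\label{dual}
 \Big|\int\varphi\,d\kappa_j\Big|\lesssim I(\kappa_j)^{1/2}\max_{\Omega_j}|\varphi| .
\end{equation}

By Proposition \ref{prop:weak}, $V_j=o(n)$ on $\Omega_j$. So for large $n$ the measure $\tau_j=n\nu_j+\kappa_j$ satisfies the hypotheses of Lemma \ref{lem:disc} with a fixed $K$. By \eqref{var},
\[ w_j=\exp\big(2U^{\tau_j}+v_{j,0}-n\ell_j\big)\quad\text{on }\Delta_j . \]
Lemma \ref{lem:disc} and the minimality of $p_j$ give $h_j\lesssim e^{v_{j,0}-n\ell_j}$.

Now apply \eqref{jensen} with $Q=p_j$ and use the Szeg\H{o} condition. At $z=\infty$ this gives $h_j\gtrsim e^{v_{j,0}-n\ell_j}$. At other points it shows that the harmonic function
\[ \varphi_j=\log|p_j|+U^{\tau_j}=u_j+U^{\kappa_j} \]
is bounded above on compact subsets of $\overline{\mathbb C}\setminus\Delta_j$, uniformly in $n$. Since $\varphi_j(\infty)=0$, Harnack's inequality gives $\varphi_j=O(1)$ on such sets.

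On $\Delta_j$ we have
\[ U^{\kappa_j}+\sum_iU^{\kappa_i}=\sum_{i\ne j}\varphi_i-v_{j,0}. \]
Integrate against $\kappa_j$, sum over $j$, and use \eqref{dual}:
\[ \sum_jI(\kappa_j)+I\Big(\sum_j\kappa_j\Big)\lesssim\sum_jI(\kappa_j)^{1/2}. \]
A measure of mass zero has nonnegative energy, so $I(\kappa_j)=O(1)$. Then \eqref{dual} with $\varphi=\log|z-\cdot|$ gives $U^{\kappa_j}(z)=O(1)$ for $z\in\Delta_i$, $i\ne j$. Hence $u_j=O(1)$ on $\Delta_i$, and consequently $v_{j,0}=O(1)$.
\end{proof}

\section{Convergence results}

\subsection{The size of the alternating weights}

\begin{theorem}\label{thm:growth}
Let $\mu_1,\ldots,\mu_r$ be regular.
\begin{enumerate}
\item[(a)] One has $\liminf(A^{(j)})^{1/n}\ge e^{M_j}$. In particular the $j$th rule diverges if $M_j>0$.
\item[(b)] If the intervals are disjoint, then $(A^{(j)})^{1/n}\to e^{M_j}$. In particular the $j$th rule converges if $M_j<0$.
\end{enumerate}
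\end{theorem}

\begin{proof}
(a) Let $M_j=F_j(x^*)$ with $x^*\in S_i$, $i\ne j$. By Proposition \ref{prop:weak} there are nodes $x\in Z_i$ tending to $x^*$. By \eqref{alt}, $|\lambda^{(j)}(x)|\gtrsim h_j/|P'(x)p_j(x)|$. The principle of descent gives
\[ \limsup\frac1n\log|P'(x)p_j(x)|\le-U_j(x^*)-\sum_lU_l(x^*), \]
and (a) follows.

(b) For $i\ne j$ we have the identity
\begin{equation}\label{ident}
 -\ell_j+\tfrac12\ell_i+U_j+\tfrac12\sum_{l\ne i}U_l=F_j-\tfrac12F_i .
\end{equation}
For $l\ne i$, $\frac1n\log|p_l|\to-U_l$ uniformly on $\Delta_i$. So the right side of \eqref{CS} is $\max_{Z_i}\exp\big(n(F_j-\frac12F_i)+o(n)\big)$. The set $Z_i$ accumulates only on $S_i$, where $F_i=0$ and $F_j\le M_j$. This gives the upper bound.

The statements about the rules follow from \eqref{polya}.
\end{proof}

\noindent\textbf{Remark.} When $A^{(j)}\to0$, the positive part of the rule converges weakly to $\mu_j$. The quadrature sums then tend to $\int f\,d\mu_j$ for every bounded Borel function $f$ whose restriction to $\Delta_j$ is continuous $\mu_j$-almost everywhere.

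\subsection{A necessary and sufficient condition}

\begin{theorem}\label{thm:main}
Let $\mu_1,\ldots,\mu_r$ be Szeg\H{o} measures on disjoint intervals, and let $\vec n=(nc_1,\ldots,nc_r)$ with positive integers $c_j$. The following are equivalent.
\begin{enumerate}
\item[(i)] All $r$ rules converge for every continuous function.
\item[(ii)] $M_j\le0$ for $1\le j\le r$.
\item[(iii)] All divergence domains $\{F_j>0\}$ are empty.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Lemma \ref{lem:F}, and (i) implies (ii) by Theorem \ref{thm:growth}(a). Assume (ii). Then $S_i=\Delta_i$ for all $i$. Proposition \ref{prop:strong}, together with \eqref{CS} and \eqref{ident}, gives
\[ A^{(j)}\lesssim\sum_{i\ne j}\max_{\Delta_i}e^{n(F_j-F_i/2)}\lesssim e^{nM_j}\le1 . \]
Now (i) follows from \eqref{polya}.
\end{proof}

\begin{example}
Both alternatives occur for every $r$. Take $\Delta_j=[x_j,x_j+\varepsilon L_j]$ with fixed distinct $x_j$, and let $\varepsilon\to0$. Then $U_i$ stays bounded on $\Delta_j$ for $i\ne j$. Integrating \eqref{var} against the arcsine measure of $\Delta_j$ and against $\nu_j$ gives $\ell_j=2c_j\log(1/\varepsilon)+O(1)$. Hence
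\[ M_j=\big(\max_{i\ne j}c_i-2c_j\big)\log(1/\varepsilon)+O(1). \]
So for regular measures on short enough intervals, all rules converge if $\max c_j<2\min c_j$, and at least one diverges if $\max c_j>2\min c_j$.
\end{example}

\subsection{Two disjoint intervals}

From now on $r=2$ and $\vec n=(n,n)$. Let $L_j=b_j-a_j$ and $g=a_2-b_1$. By reflection we may assume that $L_2\le L_1$.

\begin{theorem}\label{thm:two}
Let $g>0$. For $0<s<1$ the cubic
\begin{equation}\label{cubic}
 4y^3+4s(3+s^2)\,y^2+(13s^4+30s^2-27)\,y-32s^3(1-s^2)
\end{equation}
has zeros $y_1<y_2<0<y_3$, and $s$ can be chosen so that $y_2/y_1=g/(g+L_1)$. The number
\[ L^*=g\,y_3/|y_2| \]
does not depend on this choice, and $0<L^*<L_1$.

For regular measures the second rule always converges, while the first rule converges if $L_2>L^*$ and diverges if $L_2<L^*$. For Szeg\H{o} measures, both rules converge if and only if $L_2\ge L^*$.
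\end{theorem}

\begin{proof}
Fix $a_1,b_1,a_2$. By Theorems \ref{thm:growth} and \ref{thm:main} it is enough to show that, for $0<L_2\le L_1$, we have $M_2<0$, and that $M_1$ is strictly decreasing in $L_2$ and vanishes at $L^*$. Add constants to the $U_j$ to get functions $W_j$ with
\[ F_1=2W_1+W_2,\qquad F_2=W_1+2W_2. \]
On $S_2$ we have $F_1=\frac32W_1$, which is decreasing there. So $M_1=F_1(\min S_2)$.

\emph{Step 1: comparison.} Let primes refer to a length $L_2'>L_2$, and put $v_j=W_j'-W_j$. This function is continuous on $\overline{\mathbb C}$, subharmonic off $S_j'$, and superharmonic off $S_j$. By \eqref{var}, $2v_1+v_2\le0$ on $S_1'$ and $v_1+2v_2\ge0$ on $S_2$. The maximum principle gives
\[ 4\max v_1\le-2\min v_2\le\max v_1, \]
so that $v_1\le0\le v_2$.

Moreover $v_1(a_2)<0$. Otherwise $v_1\equiv0$ by the strong maximum principle. Then $v_2$ vanishes on $S_1'$, which is disjoint from $S_2$, and so $v_2\equiv0$ and $F_2'=F_2$. But $F_2<0$ to the right of $b_2$, while $F_2'(b_2')\ge0$.

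\emph{Step 2: monotonicity.} Suppose first that $L_2=L_1$, and place the intervals symmetrically about $0$. Then $F_2(x)-F_1(x)=U_2(x)-U_2(-x)<0$ for $x<0$. So $M_2<0$, and likewise $M_1<0$, as in \cite{LVA}. In particular both supports are full.

Now let $L_2<L_2'=L_1$. On $S_1\subset S_1'$ we have $2v_1+v_2=0$, hence $F_2'-F_2=\frac32v_2\ge0$. Thus $M_2<0$ for all $L_2\le L_1$. It follows that $S_2=\Delta_2$ and $M_1=F_1(a_2)$.

Finally let $L_2<L_2'\le L_1$. Then $v_1+2v_2=0$ at $a_2$, and so $M_1'-M_1=\frac32v_1(a_2)<0$.

\emph{Step 3: the configurations with $M_1=0$.} We use a rational uniformization of the three-sheeted Riemann surface, as is customary for this equilibrium problem (see for instance \cite{ADY}). Let
\[ R(\chi)=\frac{(\chi-s)^2(\chi+s)}{\chi^2-1}. \]
Its four critical points are a maximum in $(-\infty,-1)$, a minimum in $(-s,s)$, the point $s$, and a minimum in $(1,\infty)$. Call the critical values $y_1$, $y_2$, $0$, $y_3$. Clearly $y_2<0<y_3$. Also $y_1<y_2$, since otherwise $R$ would take the value $y_2$ more than three times, counting multiplicity. The discriminant in $\chi$ of
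\begin{equation}\label{curve}
 (\chi-s)^2(\chi+s)-y(\chi^2-1)
\end{equation}
is $y$ times \eqref{cubic}, so $y_1,y_2,y_3$ are the zeros of \eqref{cubic}.

Take $\Delta_1=[y_1,y_2]$ and $\Delta_2=[0,y_3]$. For real $y$, the polynomial \eqref{curve} has non-real zeros exactly when $y$ is interior to one of these intervals. In the upper half-plane label its zeros so that $\chi_0\sim y$, $\chi_1\to-1$ and $\chi_2\to1$ as $y\to\infty$. Following them along the real axis, we find
\begin{equation}\label{branches}
 s<\chi_2(y)<1\ \ (y<0),\qquad -1<\chi_1(y)<-s\ \ (y>0),\qquad\chi_1(0)=-s .
\end{equation}
Thus for $j=1,2$ the branches $\chi_0$ and $\chi_j$ are conjugate on $\Delta_j$, and $\chi_j$ extends by reflection to an analytic function off $\Delta_j$. Define
\[ W_k=\log\frac{|\chi_k^2-1|}{1-s^2},\qquad k=0,1,2 . \]
Evaluating \eqref{curve} at $\chi=\pm1$ shows that $W_0+W_1+W_2=0$. For $j=1,2$ the function $W_j$ is continuous, harmonic off $\Delta_j$, and equal to $-\log|y|+O(1)$ at infinity.

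Put $F_1=2W_1+W_2$ and $F_2=W_1+2W_2$. Then $F_j=W_j-W_0$ vanishes on $\Delta_j$. By \eqref{branches},
\[ F_1=\tfrac32W_1\le0\ \text{ on }\Delta_2,\qquad F_1(0)=0,\qquad F_2=\tfrac32W_2<0\ \text{ on }\Delta_1. \]
The maximum principle gives $F_j\le0$ everywhere. So $F_j$ is superharmonic near $\Delta_j$, and hence $W_j$ is superharmonic in $\mathbb C$. Up to a constant, $W_j$ is therefore the potential of a probability measure on $\Delta_j$. These two measures satisfy \eqref{var}, and $M_1=0$.

The zeros of \eqref{cubic} tend to $-\frac{3\sqrt3}2,0,\frac{3\sqrt3}2$ as $s\to0$, and to $-2,-2,0$ as $s\to1$. So $y_2/y_1$ takes every value in $(0,1)$. Since $M_1$ is invariant under translation and dilation, $M_1=0$ for $L_2=L^*$. If $L^*\ge L_1$, then Step 2 with the intervals interchanged would give $M_1<0$. Hence $L^*<L_1$, and $L^*$ is unique by Step 2.
\end{proof}

\begin{example}
Let $\Delta_1=[-2,-1]$ and $\Delta_2=[0,L]$ with $L\le1$. Solving \eqref{cubic} numerically gives $s\approx0.944$ and $L^*\approx0.167$. Theorem \ref{LVAthm} covers only $L=1$, whereas for Szeg\H{o} measures convergence holds precisely for $L^*\le L\le1$.

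Here $\sqrt{(x-a_1)/(x-b_1)}\le\sqrt2<2$ on $\Delta_2$, so both supports are full for every such $L$, by \cite[\S2.3]{LVA} and Step 2. Full supports therefore do not guarantee convergence, contrary to the sentence that introduces Theorem 3.3 in \cite{LVA}. That theorem itself is not affected.
\end{example}

\subsection{Two touching intervals}

We begin with mirror-symmetric measures, for which there is a bound valid for every $n$. The intervals may be disjoint or touching.

\begin{theorem}\label{thm:sym}
Let $\mu_2$ be any finite positive measure with infinite compact support in $[0,\infty)$, and let $\mu_1$ be its reflection in the origin. Then for $x\in Z_2$
\[ |\lambda^{(1)}(x)|\le2B\,\lambda^{(2)}(x),\qquad B=\prod_{y\in Z_2\setminus\{x\}}\frac{|x-y|}{x+y}\le1 . \]
Hence $A^{(1)}=A^{(2)}\le2\mu_2(\mathbb R)$, and both rules converge.
\end{theorem}

\begin{proof}
By uniqueness $P$ is even, so $p_1(t)=\prod_{y\in Z_2}(t+y)$. Let $l(t)=p_2(t)/((t-x)p_2'(x))$. For $t\ge0$,
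\[ |l(-t)|=\frac1B\,\frac{p_1(t)}{p_1(x)}\,\frac{2x}{t+x}. \]
Use $Q(t)=l(-t)$ in \eqref{Edef}. Since $|Q(x)|=1/B$, formulas \eqref{alt} and \eqref{pos} give
\[ |\lambda^{(1)}(x)|\le B^2\int l(t)^2|l(-t)|\,d\mu_2(t)\le2B\int l(t)^2\frac{p_1(t)}{p_1(x)}\,d\mu_2(t)=2B\lambda^{(2)}(x). \]
Now apply Lemma \ref{lem:pos} and \eqref{polya}.
\end{proof}

For $g=0$ we use two facts due to Kalyagin \cite{Kal}, see also \cite[\S1.3]{DK}. First, if $L_2<L_1$ then $S_1\ne\Delta_1$, so that $M_1>0$ by Lemma \ref{lem:F}. Second, for $\Delta_1=[-1,0]$ and $\Delta_2=[0,1]$, the measure $\nu_1$ is the reflection of $\nu=\nu_2$, and
\begin{equation}\label{dens}
 \nu'(t)\asymp t^{-1/3}(1-t)^{-1/2},\qquad 0<t<1 .
\end{equation}
An explicit formula for this density is in \cite[\S2.4]{LeV}.

\begin{theorem}\label{thm:touch}
Let $\mu_1,\mu_2$ be Szeg\H{o} measures on $[a_1,0]$ and $[0,b_2]$. Suppose that on the part of $\Delta_j$ near $0$ the measure $\mu_j$ is absolutely continuous, with $\mu_j'(t)\asymp|t|^{\alpha_j}$ and $\alpha_j>-1$. Then both rules converge if and only if $|a_1|=b_2$. In that case, if $x_i$ is the $i$th node on the other interval, counted from the origin, then
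\begin{equation}\label{geom}
 |\lambda^{(j)}(x_i)|\le C\,n^{-3(\alpha_j+1)/2}\,(3/4)^i,\qquad1\le i\le n .
\end{equation}
\end{theorem}

\begin{proof}
For unequal lengths, Theorem \ref{thm:growth}(a) gives divergence. By \eqref{polya} it remains to prove \eqref{geom} for the intervals $[-1,0]$ and $[0,1]$ and large $n$.

Reflect the first interval, so that both measures live on $[0,1]$, and let $q_1(t)=p_1(-t)$ and $q_2=p_2$. Below, $\{j,k\}=\{1,2\}$. Then $q_j$ is orthogonal for $d\sigma_j=|q_k(-t)|\,d\mu_j(t)$. By \eqref{alt}, the alternating weight of rule $j$ belonging to a zero $x$ of $q_k$ has modulus
\begin{equation}\label{altq}
 \frac{E_j(-x)}{|q_k'(x)|},\qquad E_j(-x)=\min_{\deg Q\le n}\frac1{Q(-x)^2}\int\frac{Q(t)^2}{t+x}\,d\sigma_j(t).
\end{equation}
This formula and \eqref{pos} remain valid if $q_1$ and $q_2$ are multiplied by constants. Put
\[ \delta=n^{-3/2},\qquad\rho(t)=1+t/\delta,\qquad G(z)=\exp\Big(n\int\log|1-z/s|\,d\nu(s)\Big). \]
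By \eqref{var} and \eqref{dens},
\begin{equation}\label{G}
 G(t)^2G(-t)=1,\qquad\log G(-t)\asymp(t/\delta)^{2/3},\qquad0\le t\le1 .
\end{equation}

\emph{Step 1: a test polynomial.} We claim that for each fixed integer $N\ge1$ there is a polynomial $Q$ of degree at most $n$ with
\begin{equation}\label{test}
 |Q(t)|\lesssim G(t)\rho(t)^{5-N},\qquad|Q(-t)|\gtrsim G(-t)\rho(t)^{-N-1},\qquad0\le t\le1 .
\end{equation}
Define $\xi_i$ by $n\nu([0,\xi_i])=i$, so that $\xi_N\asymp\delta$, and let $Q(z)=\prod_{i=N+1}^n(1-z/\xi_i)$. For a function $f$ of bounded variation on $[\xi_N,1]$,
\[ \Big|\sum_{i>N}f(\xi_i)-n\int_{\xi_N}^1f\,d\nu\Big|\le\Var f . \]

For the second bound in \eqref{test} take $f(s)=\log(1+t/s)$. Then $\Var f\le\log\rho(t)+C$. Since $1+t/s\le\rho(t)(1+\delta/s)$, we also have $n\int_0^{\xi_N}f\,d\nu\le N\log\rho(t)+C$. The bound follows.

For the first bound let $\eta=\delta/\rho(t)$ and
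\[ f(s)=\log\frac{\max(|s-t|,\eta)}s\ge\log|1-t/s|. \]
This function decreases up to $s=t+\eta$, and afterwards it is nondecreasing and nonpositive. On $[\xi_N,1]$ it lies between $-2\log\rho(t)$ and $\log\rho(t)+C$. So $\Var f\le5\log\rho(t)+C$. Next,
\[ n\int\big(f(s)-\log|1-t/s|\big)\,d\nu(s)=n\int_0^\eta\nu([t-u,t+u])\,\frac{du}u=O(1). \]
Indeed, for $t\le\frac12$ the mass is $O(u^{2/3})$ and $\eta\le\delta$, while for $t>\frac12$ it is $O(u^{1/2})$ and $\eta\le2\delta^2$. Finally,
\[ n\int_0^{\xi_N}\log|1-t/s|\,d\nu(s)\ge N\log\rho(t)-C. \]
For $t\ge2\xi_N$ this holds because $|1-t/s|\gtrsim\rho(t)$. For $t<2\xi_N$ we have $\rho(t)\asymp1$, and it follows from the same bound $O(u^{2/3})$. These three estimates prove \eqref{test}.

\emph{Step 2: two properties of the measures.} The hypothesis at the origin gives
\begin{equation}\label{mom}
 \int\rho^{-p}\,d\mu_j\lesssim\delta^{\alpha_j+1}\qquad(p\ge\alpha_j+2).
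\end{equation}
The harmonic measure of $\overline{\mathbb C}\setminus[0,1]$ at $-x$ has density
\[ \omega_{-x}'(t)=\frac{\sqrt{x(1+x)}}{\pi(t+x)\sqrt{t(1-t)}} . \]
The substitution $t=xs$ shows that, uniformly for $0<x\le1$,
\begin{equation}\label{harm1}
 \int|\log(t/x)|\,d\omega_{-x}(t)=O(1).
\end{equation}
The function $\log(\mu_j'(t)/t^{\alpha_j})$ is bounded near $0$. Away from $0$ it is integrable for the arcsine measure, which dominates $\omega_{-x}$ there up to a constant. Hence
\begin{equation}\label{harm2}
 \int\log\frac{\mu_j'(t)}{(t+x)\,\omega_{-x}'(t)}\,d\omega_{-x}(t)=\alpha_j\log x+O(1).
\end{equation}

\emph{Step 3: a bootstrap.} Let $R_j(t)=|q_j(-t)|/G(-t)$, so that $d\sigma_j=R_kG^{-2}d\mu_j$ by \eqref{G}. Fix $m=16+\max(\alpha_1,\alpha_2)$. Let $B_j\ge1$ be the least number for which some constant multiple of $q_j$ satisfies
\begin{equation}\label{env}
 \min(1,t/\delta)^{1/2}\rho(t)^{-m}\le R_j(t)\le B_j\,\rho(t)^m,\qquad0\le t\le1 ,
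\end{equation}
and replace $q_j$ by that multiple. The number $B_j$ is finite, since $R_j$ is positive and continuous. We show that $B_j=O(1)$.

Put $H_j(x)=\delta^{-\alpha_j}G(-x)^2E_j(-x)$. Apply \eqref{jensen} with $\tau=n\nu$, $z=-x$, and the measure $R_k\,d\mu_j/(t+x)$. For $x\ge\delta$ we have
\[ \log R_k(t)\ge-m\log\rho(x)-(m+\tfrac12)|\log(t/x)|. \]
So \eqref{harm1} and \eqref{harm2} give
\begin{equation}\label{Hlow}
 H_j(x)\gtrsim(x/\delta)^{\alpha_j}\rho(x)^{-m}\ge\rho(x)^{-m-1},\qquad\delta\le x\le1 .
\end{equation}
For an upper bound, insert the polynomial \eqref{test} in \eqref{altq}, with $N$ the least integer such that $2N\ge m+\alpha_j+12$. Using $t+x\ge x$ and \eqref{mom}, we get
\begin{equation}\label{Hup}
 H_j(x)\lesssim B_k\,\frac\delta x\,\rho(x)^{m+\alpha_j+16}\le B_k\,\frac\delta x\,\rho(x)^{2m},\qquad0<x\le1 .
\end{equation}

The minimum in \eqref{altq} is attained at $q_j$. Therefore
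\[ R_j(x)^2=\frac{Y(x)}{H_j(x)},\qquad Y(x)=\delta^{-\alpha_j}\int\frac{q_j(t)^2}{t+x}\,d\sigma_j(t). \]
The function $Y(x)$ decreases and $xY(x)$ increases. So $Y(x)\ge Y(\delta)\min(1,\delta/x)$, and $Y(x)\le Y(\delta)$ for $x\ge\delta$. With \eqref{Hlow} and \eqref{Hup} this gives
\[ B_k^{-1}\min(1,x/\delta)\,\rho(x)^{-2m}\lesssim\frac{R_j(x)^2}{Y(\delta)}\lesssim\rho(x)^{2m},\qquad0<x\le1 . \]
For the upper bound when $x<\delta$ we used $R_j(x)\lesssim R_j(\delta)$, which holds because $|q_j(-x)|$ increases and $G(-x)\asymp1$ there.

By the definition of $B_j$, the last display says that $B_j\le CB_k^{1/2}$. This holds for both $j=1$ and $j=2$, so $B_1$ and $B_2$ are bounded.

\emph{Step 4: the weights.} Let $x_1<x_2<\cdots$ be the zeros of $q_k$. If $x_1<\delta$, then \eqref{env} gives
\[ (x_1/\delta)^{1/2}\lesssim\frac{|q_k(-x_1)|}{|q_k(-\delta)|}\le\frac{2x_1}\delta . \]
So in all cases $x_1\gtrsim\delta$.

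Let $x=x_i$ and $\rho=\rho(x)$, and let $\lambda$ be the positive weight of rule $k$ at this node. Lemma \ref{lem:pos} with $f(t)=\rho(t)^{-\alpha_k-2}$, together with \eqref{mom}, gives $\lambda\lesssim\delta^{\alpha_k+1}\rho^C$. By \eqref{pos}, \eqref{altq}, \eqref{Hlow} and \eqref{env},
\[ \lambda\,|q_j(-x)|\,q_k'(x)^2\ge\int\Big(\frac{q_k(t)}{t-x}\Big)^2\frac{\delta\,d\sigma_k(t)}{t+\delta}
 \ge\delta\,E_k(-\delta)\,\frac{q_k(-\delta)^2}{(x+\delta)^2}\gtrsim\delta^{\alpha_k-1}\rho^{-2}. \]
Since $|q_j(-x)|\lesssim\rho^mG(-x)$, it follows that $|q_k'(x)|\gtrsim\delta^{-1}\rho^{-C}G(-x)^{-1/2}$. Combining this with \eqref{Hup},
\[ \frac{E_j(-x)}{|q_k'(x)|}\lesssim\delta^{\alpha_j+1}\rho^C\,G(-x)^{-3/2}. \]
Each of the $i$ zeros $y\le x$ satisfies $(x+y)/(x/2+y)\ge4/3$. So by \eqref{env},
\[ (4/3)^i\le\frac{|q_k(-x)|}{|q_k(-x/2)|}\lesssim\rho^{2m}G(-x). \]
Finally, $\rho^CG(-x)^{-1/2}$ is bounded by \eqref{G}. The last two displays therefore give \eqref{geom}.
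\end{proof}

\subsection{Divergence at the threshold}

Put $L^*=L_1$ when $g=0$. The next result shows that at the threshold the hypothesis $\mu_j'>0$ of \cite{LVA} is insufficient. In particular, Theorem \ref{LVAthm} does not extend to touching intervals without a further assumption.

\begin{proposition}\label{prop:sharp}
Let $g\ge0$ and $L_2=L^*$, and let $\mu_1$ be Lebesgue measure on $\Delta_1$. There is a measure $\mu_2$ with a bounded density, positive on $[a_2,b_2)$, for which the first rule diverges.
\end{proposition}

\begin{proof}
Take $a_2<\beta_1<\beta_2<\cdots$ with $\beta_k\to b_2$. Let $\mu_2$ have density $\sum_k\varepsilon_k\mathbf 1_{[a_2,\beta_k]}$, where $0<\varepsilon_k<2^{-k}$ are chosen inductively as follows.

The $k$th partial sum is a regular measure on an interval shorter than $L^*$, so $M_1>0$ for that system. By Theorem \ref{thm:growth}(a) there is an $n=n(k)>k$ for which it has $A^{(1)}>k$. For fixed $n$, the number $A^{(1)}$ is a continuous function of finitely many moments. So the inequality $A^{(1)}>k$ at $n(k)$ persists for $\mu_2$, provided all later $\varepsilon_l$ are small enough. Then $A^{(1)}$ is unbounded, and \eqref{polya} gives divergence.
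\end{proof}

\section{Conclusion and future directions}

For Szeg\H{o} measures on disjoint intervals, convergence of the simultaneous rules for all continuous functions is equivalent to the absence of divergence domains. For two intervals and diagonal multi-indices the condition is $L_2\ge L^*$. This criterion remains valid for touching intervals when the densities behave like powers at the common endpoint. In particular it covers all Jacobi--Angelesco weights.

Several borderline situations are not covered. We have not treated touching intervals with $\max M_j=0$ when $r\ge3$ or when the multi-indices are not diagonal. When $\max M_j=0$, our results also require $\vec n$ to lie exactly on a ray, and one may ask how far it can deviate. Finally, we have not decided whether the Szeg\H{o} condition alone is enough for two touching intervals of equal length.

\end{document}
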